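\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}
\newtheorem{setting}{Basic Setting}

\begin{document}

\title{The sharp rate of convergence of Bolthausen's\\ TAP iteration to the local magnetization}
\author{Claude}
\date{Autonomous unpublished manuscript}
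\maketitle

\begin{abstract}
Chen and Tang proved that Bolthausen's iteration approximates the local magnetization of the Sherrington--Kirkpatrick model if the overlap is locally uniformly concentrated and the size $n$ is sent to infinity before the number of steps $k$. We determine the order of the error for all $k$ and all large $n$. At every point strictly inside the Almeida--Thouless line, the mean squared error per spin is bounded above and below by constant multiples of $\alpha^k+1/n$, where $\alpha<1$ is the Almeida--Thouless parameter. The main step shows that, at fixed $n$ and outside an exponentially unlikely event, the iteration converges to an exact solution of the TAP equations. We also show that no method using fewer than a small multiple of $n$ matrix-vector products can improve on the order $1/n$.
\end{abstract}

\section{Introduction}

Let $A=(a_{ij})_{i,j\le n}$ be a symmetric matrix with zero diagonal and independent standard Gaussian entries above the diagonal, and put $W=A/\sqrt n$. Given $\beta,h>0$, the Sherrington--Kirkpatrick (SK) model is the probability measure on $\{\pm1\}^n$ with weights proportional to
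\[
\exp\Bigl(\beta\sum_{i<j}W_{ij}\sigma_i\sigma_j+h\sum_i\sigma_i\Bigr).
\]
We write $\la\cdot\ra$ for its expectation. The vector $\la\sigma\ra=(\la\sigma_i\ra)_{i\le n}$ is the local magnetization. All inner products and norms on $\R^n$ are normalized:
\[
x\cdot y=\frac1n\sum_{i=1}^n x_iy_i,\qquad \|x\|^2=x\cdot x .
\]
Thus the overlap of two independent samples is $R=\sigma^1\cdot\sigma^2$.

Let $z$ be standard Gaussian and let $q\in(0,1)$ be the unique solution of $q=\e\tanh^2(h+\beta\sqrt q z)$, see \cite[Proposition 1.3.8]{Tal1}. Set
\[
\alpha=\beta^2\,\e\cosh^{-4}(h+\beta\sqrt q z).
\]
The curve $\alpha=1$ is the Almeida--Thouless (AT) line \cite{AT}. Lopatto \cite{Lop} recently proved that whenever $\alpha\le1$, the limiting free energy equals
\begin{equation}\label{RS}
\log 2+\frac{\beta^2}4(1-q)^2+\e\log\cosh(h+\beta\sqrt qz).
\end{equation}
Kusuoka and Nakajima \cite[Theorem 1.1]{KN} then showed that if $\alpha<1$, there is $C=C(\beta,h)$ such that
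\begin{equation}\label{KN}
\e\la(R-q)^2\ra\le C/n\qquad\text{for all }n\ge1.
\end{equation}

At high temperature, the local magnetization approximately solves the equations of Thouless, Anderson and Palmer \cite{TAP},
\begin{equation}\label{TAP}
m=\tanh\bigl(h+\beta Wm-\beta^2(1-\|m\|^2)m\bigr),
\end{equation}
where functions act coordinatewise; see \cite{ABSY,Tal1}. Bolthausen \cite{Bol} proposed to solve them by iteration. In the form used in \cite{CT}, his scheme is $m^{[0]}=0$, $m^{[1]}=\sqrt q\,\mathbf 1$, and
\begin{equation}\label{iter}
m^{[k+1]}=\tanh\bigl(h+\beta Wm^{[k]}-\beta^2(1-\|m^{[k]}\|^2)m^{[k-1]}\bigr).
\end{equation}
This is the prototype of the Approximate Message Passing (AMP) algorithms. Chen and Tang \cite[Theorem 3]{CT} connected it to the Gibbs measure. Assuming that the overlap concentrates uniformly over an interval $[\beta-\delta,\beta]$ of inverse temperatures, they proved
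\begin{equation}\label{CT}
\lim_{k\to\infty}\lim_{n\to\infty}\e\|\la\sigma\ra-m^{[k]}\|^2=0.
\end{equation}
Since the bound of \cite{KN} is locally uniform, \eqref{CT} is now known for all $\alpha<1$. However, \eqref{CT} gives no rate in $n$. It also leaves open whether, for a given matrix, further iterations eventually move away from $\la\sigma\ra$.

The closest results on these questions concern other settings. For $\mathbb Z_2$-synchronization, Celentano, Fan and Mei \cite{CFM} proved local convexity of the TAP free energy and stability of its minimizer under AMP. For sufficiently large signal strength, they also proved that AMP converges at fixed $n$. Li and Wei \cite{LW} analyzed AMP in spiked models for a number of steps growing polynomially with $n$. For the zero-field SK model with $\beta<1$, tilted by stochastic localization, Hou, Liu and Yu \cite{HLY} used the local convexity from \cite{Cel,EMS} to bound the distance from the Gibbs mean to a TAP solution by the error in the TAP equations. All of these works treat posterior distributions or planted models, and they do not cover the AT region with a deterministic field.

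In this paper we prove three results that hold whenever $\alpha<1$. The iteration \eqref{iter} converges at fixed $n$ to an exact solution of \eqref{TAP}. No estimator based on few linear measurements of $A$ approximates $\la\sigma\ra$ with mean squared error $o(1/n)$. Finally, the mean squared error of $m^{[k]}$ has exact order $\alpha^k+1/n$, with no restriction on $k$.

\section{Main results}

\begin{setting}
Fix $\beta,h>0$ and put
\[
X=h+\beta\sqrt qz,\qquad \tau(x)=\tanh(h+\beta x),\qquad \phi=1-\tanh^2,\qquad b=\beta^2(1-q).
\]
Let $\Psi(s,s',r)=\e\tau(Z)\tau(Z')$, where $(Z,Z')$ is centered Gaussian with variances $s,s'$ and covariance $r$. By Gaussian interpolation, $\Psi$ is Lipschitz. Define $\Delta(r)=\Psi(q,q,r)$ and
\[
r_1=\sqrt q\,\e\tanh X,\qquad r_{k+1}=\Delta(r_k),\qquad \cE_k=2(q-r_k).
\]
If $\alpha<1$, then $\cE_k/\alpha^k$ has a positive finite limit (Lemma \ref{scalar}). The letters $c,C$ denote positive constants, independent of $n$ and $k$, which may change between occurrences. The probability space also carries auxiliary Gaussian variables independent of $A$.
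\end{setting}

The first theorem concerns the iteration alone. Its proof uses no information on the Gibbs measure.

\begin{theorem}\label{thmA}
Assume $\alpha<1$ and let $\rho\in(\sqrt\alpha,1)$. There are constants $C,\delta>0$, numbers $\eps_n\to0$, random variables $\Xi_n$ with $\e\Xi_n^2\le C/n$, and events $\Omega_n$ with $\p(\Omega_n^c)\le Ce^{-n/C}$, such that the following hold on $\Omega_n$.
\begin{enumerate}
\item[(i)] There is a solution $m^*$ of \eqref{TAP} with $\|m^{[k]}-m^*\|\le C\rho^k$ for all $k\ge0$.
\item[(ii)] Every $p\in[-1,1]^n$ with $\|p-m^*\|\le\delta$ satisfies
\[
\|p-m^*\|\le C\bigl\|p-\tanh\bigl(h+\beta Wp-\beta^2(1-\|p\|^2)p\bigr)\bigr\|.
\]
\item[(iii)] For all $k\ge1$, $\ \bigl|\|m^{[k]}-m^*\|-\sqrt{\cE_k}\bigr|\le\eps_n\sqrt{\cE_k}+\Xi_n$.
\end{enumerate}
\end{theorem}

The second theorem is a lower bound for a class of algorithms containing \eqref{iter}.

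\begin{definition}
A random vector in $\R^n$ \emph{uses $N$ measurements} if it is a Borel function of the values of $N$ linear functionals of $(a_{ij})_{i<j}$, each functional being chosen as a Borel function of the previous values.
\end{definition}

A product of $W$ with a vector costs $n$ measurements, so $m^{[k]}$ uses at most $kn$.

\begin{theorem}\label{thmB}
Assume $\alpha<1$. There is $c>0$ such that, for all large $n$, every $p$ that uses at most $cn^2$ measurements satisfies $\e\|\la\sigma\ra-p\|^2\ge c/n$.
\end{theorem}

Our main result is the following sharp form of \eqref{CT}.

\begin{theorem}\label{main}
Assume $\alpha<1$. There are $c,C>0$, depending only on $\beta$ and $h$, such that for all $n\ge C$ and all $k\ge1$,
\begin{equation}\label{maineq}
c\Bigl(\alpha^k+\frac1n\Bigr)\le\e\|\la\sigma\ra-m^{[k]}\|^2\le\e\sup_{l\ge k}\|\la\sigma\ra-m^{[l]}\|^2\le C\Bigl(\alpha^k+\frac1n\Bigr).
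\end{equation}
Moreover, if $k_n\ge1$ and $n\alpha^{k_n}\to\infty$, then $\e\|\la\sigma\ra-m^{[k_n]}\|^2=(1+o(1))\cE_{k_n}$.
\end{theorem}

In particular, after $\lceil\log n/\log(1/\alpha)\rceil$ steps, which take $O(n^2\log n)$ operations, the total error $\sum_i\e(\la\sigma_i\ra-m_i^{[k]})^2$ is bounded, and it stays bounded at all later steps. By Theorem \ref{thmB}, making it tend to zero requires at least order $n$ matrix-vector products.

\begin{remark}\label{remAT}
The condition $\alpha<1$ is necessary for a geometric rate. If $\alpha=1$, then $\lim_n\e\|\la\sigma\ra-m^{[k]}\|^2=\cE_k$, which has order $1/k$. If $\alpha>1$, then \eqref{CT} fails. Hence \eqref{CT} holds exactly when $\alpha\le1$. These complements mostly assemble known results and are proved in Section \ref{secAT}. We do not obtain a rate in $n$ on the line itself.
\end{remark}

Here is an outline of the proofs. For Theorem \ref{main}, cavity computations show that $\la\sigma\ra$ solves \eqref{TAP} with mean squared error $O(1/n)$, and that it lies within $\delta$ of $m^*$ with probability $1-O(1/n)$. The second fact is a quantitative version of the argument of \cite{CT}. We then pass from the error in the equations to the distance from their solution, as in \cite{HLY}, with Theorem \ref{thmA}(ii) in place of convexity. Theorem \ref{thmB} holds because the error in the TAP equations is correlated with the lengths of the rows of $A$, which few measurements cannot predict.

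Most of the work goes into Theorem \ref{thmA}. We show that a fixed power of the map in \eqref{iter} is a contraction on a ball of constant radius. On the span of any short list of adaptively chosen vectors, the Gaussian matrix is close to $U+U^*$, where $U$ has independent Gaussian columns. This comes from Bolthausen's conditioning, in a form close to \cite{LW}, and it parallels Voiculescu's representation of a semicircular element \cite{VDN}. In this representation the Onsager term makes the linearized iteration triangular. The power method finds an operator norm within a factor of two after $O(\log n)$ products, so estimates on such spans give estimates on all of $\R^n$. Their failure probability is small enough for a union bound over the ball.

Section \ref{sec3} derives Theorem \ref{main} from the other two theorems. Section \ref{sec4} proves Theorem \ref{thmB}. Section \ref{sec5} collects the operator estimates used in Section \ref{sec6} to prove Theorem \ref{thmA}.

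\section{Proof of Theorem \ref{main}}\label{sec3}

We start with the deterministic sequence $\cE_k$.

\begin{lemma}\label{scalar}
We have $\cE_k>0$ for all $k$. If $\alpha<1$, then $\cE_k/\alpha^k$ converges to a limit in $(0,\infty)$. If $\alpha=1$, then $k\cE_k\to4/\Delta''(q)$. If $\alpha>1$, then $\cE_k\not\to0$.
\end{lemma}

\begin{proof}
The Hermite expansion of $\tau(\sqrt q z)$ gives $\Delta(r)=\sum_jc_j^2(r/q)^j$, with infinitely many $c_j\ne0$. Gaussian integration by parts gives $\Delta^{(j)}(q)=\e\tau^{(j)}(\sqrt qz)^2<\infty$. So $\Delta$ is smooth, strictly increasing and strictly convex on $[0,q]$, with $\Delta(q)=q$ and $\Delta'(q)=\alpha$. Since $0<\e\tanh X<\sqrt q$, all $r_k$ lie in $(0,q)$, and
\[
\cE_{k+1}=\alpha\cE_k-\tfrac14\Delta''(q)\cE_k^2+O(\cE_k^3).
\]
For $\alpha>1$ this excludes $\cE_k\to0$. For $\alpha\le1$, strict convexity gives $\cE_{k+1}<\alpha\cE_k$ and shows that $q$ is the only fixed point of $\Delta$ in $[0,q]$, so $\cE_k\to0$. If $\alpha<1$, the product of the positive factors $\cE_{k+1}/(\alpha\cE_k)=1-O(\alpha^k)$ has a positive limit. If $\alpha=1$, then $1/\cE_{k+1}-1/\cE_k\to\Delta''(q)/4$.
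\end{proof}

\subsection{Cavity estimates}

In this subsection and the next, $\beta,h>0$ are arbitrary.

\begin{notation}
For a set $S$ of sites, $\la\cdot\ra_S$ is the Gibbs expectation with the spins in $S$ set to zero. We write $\mu^S=\la\sigma\ra_S$ and $\mu=\la\sigma\ra$, and abbreviate $\{i\}$ and $\{i,j\}$ to $i$ and $ij$ in superscripts. The expectation over the $i$-th row and column of $A$ is $\e_i$. Finally,
\[
\vartheta=\e\la(R-q)^2\ra+\frac1n,\qquad \Res(p)=p-\tanh(h+\beta Wp-bp).
\]
\end{notation}

The next lemma is a variant of the estimates in \cite[Section 1.7]{Tal1}. The case $s\neq1$ is needed only in Section \ref{sec4}.

\begin{lemma}\label{cav}
Let $|S|\le1$, $i\notin S$ and $s\in[1/2,2]$. Multiply the $i$-th row and column of $A$ by $s$, and let $W$ and $\mu^S$ (but not $\vartheta$) refer to the new matrix. With $X_i=h+\beta(W\mu^{S\cup\{i\}})_i$,
\[
\e|\mu_i^S-\tanh X_i|^2+\e|h+\beta(W\mu^S)_i-X_i-s^2b\mu^S_i|^2+\e\|\mu^S-\mu^{S\cup\{i\}}\|^2\le C\vartheta.
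\]
\end{lemma}

\begin{proof}
Write $\la\cdot\ra_-=\la\cdot\ra_{S\cup\{i\}}$. This measure involves neither row $i$ nor $s$. We first transfer overlap concentration to it, taking $s=1$ for this purpose. Let $f\ge0$ be a deterministic function of two replicas that does not involve site $i$, and let $K(\sigma)=\cosh(h+\beta(W\sigma)_i)\ge1$. By Jensen's inequality,
\[
\e_i\la f\ra_S=\e_i\frac{\la fK(\sigma^1)K(\sigma^2)\ra_-}{\la K\ra_-^2}\ge\frac{\la f\ra_-}{(\e_i\la K\ra_-)^2}\ge c\la f\ra_- .
\]
Removing one site changes the overlap by at most $1/n$. Applying this inequality once or twice therefore gives $\e\la(\sigma^1\cdot\sigma^2-q)^2\ra_-\le C\vartheta$. For $\dot\sigma=\sigma-\la\sigma\ra_-$, expanding the products and using Jensen's inequality yields
\begin{equation}\label{dot}
\e\la(\dot\sigma^1\cdot\dot\sigma^2)^2\ra_-+\e\la(\|\dot\sigma\|^2-(1-q))^2\ra_-\le C\vartheta,
\qquad \la\dot\sigma^1\cdot\dot\sigma^2\ra_-=0 .
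\end{equation}

Now let $s$ be general, and put $Y(\sigma)=\beta(W\dot\sigma)_i$ and $v=s^2b$. Under $\e_i$, the pair $(Y(\sigma^1),Y(\sigma^2))$ is centered Gaussian with bounded covariances $v_{ll'}=s^2\beta^2\dot\sigma^l\cdot\dot\sigma^{l'}$. Let $f(y)$ be one of $e^{\pm y}$ and $ye^{\pm y}$, and let $\bar f=f-\e f(\sqrt vz)$. The quantity $\e_i\bar f(Y(\sigma^1))\bar f(Y(\sigma^2))$ is an entire function of $(v_{11},v_{22},v_{12})$. When $v_{12}=0$, it is a product of two factors that vanish at $v_{11}=v$ and $v_{22}=v$ respectively. Hence it equals
\[
\mathrm{const}\cdot v_{12}+O\bigl(v_{12}^2+(v_{11}-v)^2+(v_{22}-v)^2\bigr).
\]
Averaging and using \eqref{dot}, we obtain
\begin{equation}\label{UV}
\e|\la e^{\pm Y}\ra_--e^{v/2}|^2+\e|\la Ye^{\pm Y}\ra_-\mp ve^{v/2}|^2\le C\vartheta.
\end{equation}
Similarly,
\begin{equation}\label{shift}
\e\|\la\dot\sigma e^{\pm Y}\ra_-\|^2=\e\bigl\la(\dot\sigma^1\cdot\dot\sigma^2)\bigl(e^{(v_{11}+v_{22})/2+v_{12}}-e^v\bigr)\bigr\ra_-\le C\vartheta.
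\end{equation}
Let $\pi_\pm=(1\pm\mu_i^S)/2$. Conditioning on $\sigma_i$ gives the identities
\[
\mu_i^S=\tanh\Bigl(X_i+\frac12\log\frac{\la e^Y\ra_-}{\la e^{-Y}\ra_-}\Bigr),\qquad
h+\beta(W\mu^S)_i-X_i=\sum_\pm \pi_\pm\frac{\la Ye^{\pm Y}\ra_-}{\la e^{\pm Y}\ra_-},
\]
\[
\mu^S_j-\mu_j^{S\cup\{i\}}=\sum_\pm \pi_\pm\frac{\la\dot\sigma_je^{\pm Y}\ra_-}{\la e^{\pm Y}\ra_-}\qquad(j\ne i).
\]
Since $\la Y\ra_-=0$, we have $\la e^{\pm Y}\ra_-\ge1$. The lemma now follows from \eqref{UV} and \eqref{shift}. In the last term of the statement, site $i$ contributes at most $1/n$.
\end{proof}

Taking $S=\emptyset$ and $s=1$, and noting that $\|\mu\|^2=\la R\ra$, we get
\begin{equation}\label{res}
\e\|\Res(\mu)\|^2+\e(\|\mu\|^2-q)^2\le C\vartheta.
\end{equation}

\subsection{Overlap with the iterates}

We use the cavity iteration of Chen and Tang. Its vectors $\nu_k^S$ vanish on $S$, and for $i\notin S$ they are given by
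\[
(\nu_1^S)_i=\sqrt q,\qquad(\nu_{k+1}^S)_i=\tau\bigl((W\nu_k^{S\cup\{i\}})_i\bigr).
\]
Thus $\nu_k^S$ does not involve the rows in $S$. Write $\nu_k=\nu_k^\emptyset$. Theorem 2 and Proposition 2 of \cite{CT}, which hold for all $\beta,h>0$, give for fixed $k$ and all large $n$
\begin{equation}\label{CTinput}
\e\|\nu_k-m^{[k]}\|^2\le\frac{C_k}n,\qquad\e\|\nu_k^S-\nu_k^{S\cup\{i\}}\|^2\le\frac{C_k}n\quad(|S|\le1).
\end{equation}

\begin{proposition}\label{basin}
For each $k\ge1$, $\ \e\bigl(\|\mu-m^{[k]}\|^2-\cE_k\bigr)^2\le C_k\vartheta$.
\end{proposition}

\begin{proof}
Write $Y\simeq Y'$ if $\e(Y-Y')^2\le C_k\vartheta$. Let each of $(x^S)$ and $(y^S)$ be one of the families $(\mu^S)$ and $(\nu_k^S)$, with $x=x^\emptyset$ and $y=y^\emptyset$. Put $\Theta_i=\tau((Wx^i)_i)\,\tau((Wy^i)_i)$. We claim that
\begin{equation}\label{avg}
\frac1n\sum_i\Theta_i\simeq\Psi(\|x\|^2,\|y\|^2,x\cdot y).
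\end{equation}
Indeed, $\e_i\Theta_i=\Psi(\|x^i\|^2,\|y^i\|^2,x^i\cdot y^i)\simeq\Psi(\|x\|^2,\|y\|^2,x\cdot y)$ by Lemma \ref{cav} and \eqref{CTinput}. For $j\ne i$, define $\Theta_{ij}$ in the same way as $\Theta_i$, using $x^{ij}$ and $y^{ij}$. It does not involve row $j$. Integrating first over row $i$,
\[
\e(\Theta_i-\Theta_{ij})^2\le C\,\e\bigl(\|x^i-x^{ij}\|^2+\|y^i-y^{ij}\|^2\bigr)\le C_k\vartheta .
\]
The operators $Q_i=1-\e_i$ are commuting orthogonal projections of $L^2$, and $Q_j\Theta_{ij}=0$. Therefore
\[
\e[Q_i\Theta_i\,Q_j\Theta_j]=\e\bigl[Q_iQ_j(\Theta_i-\Theta_{ij})\;Q_iQ_j(\Theta_j-\Theta_{ji})\bigr]\le C_k\vartheta.
\]
So $n^{-1}\sum_iQ_i\Theta_i\simeq0$, which proves \eqref{avg}.

The same argument without the second factor in $\Theta_i$, combined with Lemma \ref{cav} and \eqref{res}, gives $\mu\cdot\nu_1\simeq\sqrt q\,\e_z\tau(\|\mu\|z)\simeq r_1$. From \eqref{avg} and Lemma \ref{cav},
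\[
\|\nu_{k+1}\|^2\simeq\Psi(\|\nu_k\|^2,\|\nu_k\|^2,\|\nu_k\|^2),\qquad
\mu\cdot\nu_{k+1}\simeq\Psi(\|\mu\|^2,\|\nu_k\|^2,\mu\cdot\nu_k).
\]
By induction, $\|\nu_k\|^2\simeq q$ and $\mu\cdot\nu_k\simeq r_k$. Hence $\|\mu-m^{[k]}\|^2\simeq\|\mu-\nu_k\|^2\simeq\cE_k$.
\end{proof}

\subsection{Deducing Theorem \ref{main}}

Assume $\alpha<1$, so that $\vartheta\le C/n$ by \eqref{KN}. Apply Theorem \ref{thmA} with any admissible $\rho$. Fix $k$ so large that $\sqrt{\cE_k}\le\delta/4$ and $\|m^{[k]}-m^*\|\le\delta/2$ on $\Omega_n$. Proposition \ref{basin} and Chebyshev's inequality give
\[
\p\bigl(\Omega_n\cap\{\|\mu-m^*\|>\delta\}\bigr)\le C/n .
\]
On the rest of $\Omega_n$, Theorem \ref{thmA}(ii) gives $\|\mu-m^*\|\le C\|\Res(\mu)\|+C|\|\mu\|^2-q|$. By \eqref{res}, it follows that $\e[\|\mu-m^*\|^2;\Omega_n]\le C/n$.

Let $\Xi_n'=\Xi_n+\|\mu-m^*\|$ on $\Omega_n$, and $\Xi_n'=2$ elsewhere. Then $\e(\Xi_n')^2\le C/n$, and by Theorem \ref{thmA}(iii),
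\begin{equation}\label{pathwise}
\bigl|\|\mu-m^{[k]}\|-\sqrt{\cE_k}\bigr|\le\eps_n\sqrt{\cE_k}+\Xi_n'\qquad\text{for all }k\ge1 .
\end{equation}
With Lemma \ref{scalar}, this proves the upper bound in \eqref{maineq} and the last assertion of the theorem.

For the lower bound, put $D_k=(\e\|\mu-m^{[k]}\|^2)^{1/2}$. By \eqref{pathwise}, $\alpha^{k/2}\le C(D_k+n^{-1/2})$ for large $n$. It is thus enough to show $D_k\ge cn^{-1/2}$ for all $k$. Theorem \ref{thmB} gives this for $k\le k':=\lfloor cn\rfloor$. For $k>k'$, Theorem \ref{thmA}(i) gives $\e\|m^{[k]}-m^{[k']}\|^2\le Ce^{-n/C}$, so the bound persists with a smaller constant. \qed

\subsection{On and beyond the AT line}\label{secAT}

We verify Remark \ref{remAT}. Let $\alpha=1$. By \cite{Lop}, the value \eqref{RS} of the Parisi functional at the point mass at $q$ is its minimum, so this point mass is the Parisi measure. Talagrand's positivity theorem (see \cite[Theorem 7]{Chen}) states that for $h>0$ and $\eps>0$, $\e\la\mathbf 1\{R\le q_0-\eps\}\ra\to0$, where $q_0$ is the smallest point in the support of the Parisi measure. Thus $\liminf_n\e\la R\ra\ge q$.

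As a function of the inverse temperature, the limiting free energy is convex. By the Parisi formula it lies below \eqref{RS} with $q$ held fixed, and the two agree at $\beta$. So it is differentiable at $\beta$, with derivative $\beta(1-q^2)/2$. The derivative at finite $n$ is $\beta(1-\e\la R^2\ra)/2$, and convexity gives $\e\la R^2\ra\to q^2$. Hence $\vartheta\to0$, and Proposition \ref{basin} and Lemma \ref{scalar} give the claim.

Let $\alpha>1$. The state evolution (\cite[Theorems 1 and 2]{CT}) gives $\e\|m^{[k]}-m^{[k+1]}\|^2\to\cE_k$. Since $\cE_k\not\to0$, \eqref{CT} cannot hold.

\section{Proof of Theorem \ref{thmB}}\label{sec4}

Define $y\in\R^n$ by $y_i=n^{-1/2}\sum_{j\ne i}(a_{ij}^2-1)$, and note that $\e\|y\|^4\le C$. We first show that
\begin{equation}\label{corr}
\lim_{n\to\infty}\sqrt n\,\e[y\cdot\Res(\mu)]=-2b\,\e[\phi(X)\tanh X]<0 .
\end{equation}
The inequality holds because $h>0$ and $\phi\tanh$ is odd and positive on $(0,\infty)$.

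Let $\Phi_n(s)$ be the expectation of $\Res(\mu)_1$ when the first row and column of $A$ are multiplied by $s$. By symmetry and Gaussian integration by parts,
\[
\sqrt n\,\e[y\cdot\Res(\mu)]=\sum_{j\neq1}\e\bigl[a_{1j}\partial_{a_{1j}}\Res(\mu)_1\bigr]=\Phi_n'(1).
\]
By \eqref{KN}, \eqref{res} and Lemma \ref{cav}, $\|\mu^{\{1\}}\|^2\to q$ in probability, and for $s\in[1/2,2]$,
\[
\Phi_n(s)\to\Phi(s):=\e\bigl[\tanh X^s-\tanh\bigl(X^s+(s^2-1)b\tanh X^s\bigr)\bigr],\qquad X^s=h+s\beta\sqrt qz .
\]
Let $\ell(\sigma)=\beta(W\sigma)_1$, computed with the unscaled row. The derivative in $s$ of the Gibbs average of a fixed function is its covariance with $\sigma_1\ell$. Differentiating $\la\sigma_1\ra-\tanh(h+s\la\ell\ra-b\la\sigma_1\ra)$ twice, we find
\[
|\Phi_n''(s)|\le C(1+\e\la\ell^4\ra)\le C\bigl(1+\e\la\ell^4\cosh(h+s\ell)\ra_{\{1\}}\bigr)\le C .
\]
The last step uses that under $\e_1$ each $\ell(\sigma)$ is centered Gaussian with variance at most $\beta^2$. It follows that $\Phi_n'(1)\to\Phi'(1)$, which is \eqref{corr}.

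Now let $p$ use at most $cn^2$ measurements. Truncating, we may assume $p\in[-1,1]^n$. Make $n$ further measurements to obtain $Wp$, and let $\mathcal F$ be generated by all $N\le cn^2+n$ measurements. Then $\Res(p)$ is $\mathcal F$-measurable. By successive conditioning, given $\mathcal F$ the vector $(a_{ij})_{i<j}$ is Gaussian with covariance $I-\Pi$, where $\Pi$ is an orthogonal projection of rank at most $N$.

Let $\Pi_i$ be the projection onto the $n-1$ coordinates in row $i$, so that $\sum_i\Pi_i=2I$. The formula for the variance of a Gaussian quadratic form gives
\[
\Var(y_i\mid\mathcal F)\ge\frac2n\tr\bigl[(\Pi_i(I-\Pi))^2\bigr]\ge\frac2n\bigl(n-1-2\tr(\Pi_i\Pi)\bigr)=\Var(y_i)-\frac4n\tr(\Pi_i\Pi).
\]
By the law of total variance, $\bar y=\e[y\mid\mathcal F]$ satisfies $\e\|\bar y\|^2\le8N/n^2$. Since $\e[(y-\bar y)\cdot\Res(p)]=0$,
\[
\e[y\cdot\Res(\mu)]=\e[\bar y\cdot\Res(\mu)]+\e\bigl[(y-\bar y)\cdot(\Res(\mu)-\Res(p))\bigr].
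\]
The map $\Res$ has Lipschitz constant at most $1+b+\beta\|W\|_\op$, and $\e\|W\|_\op^4\le C$. H\"older's inequality, \eqref{res} and \eqref{KN} give
\[
\sqrt n\,|\e[y\cdot\Res(\mu)]|\le C\frac{\sqrt N}{n}+C\bigl(n\,\e\|\mu-p\|^2\bigr)^{1/2}.
\]
For $c$ small enough, comparison with \eqref{corr} proves the theorem. \qed

\section{Operator controls}\label{sec5}

Let $\Lambda\in\R^n$ have independent $N(0,2/n)$ entries, independent of $A$. Then $G=W+\operatorname{diag}(\Lambda)$ belongs to the Gaussian orthogonal ensemble. We work with $G$ here and return to $W$ in Section \ref{sec6}. All constants in this section depend only on $\beta$ and $h$.

\begin{notation}
Products of vectors are coordinatewise. A vector $d$ also denotes the operator of multiplication by $d$, but $\|d\|$ is always its norm as a vector. The operator $x\otimes y$ maps $v$ to $(y\cdot v)x$. For vectors and operators, $O(\cdot)$ refers to $\|\cdot\|$ and $\|\cdot\|_\op$ respectively.
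\end{notation}

\subsection{A Gaussian representation}

A \emph{query rule} of length $N\le n$ is a sequence of vectors $x_1,\dots,x_N$ in which $x_t$ is a fixed Borel function of $Gx_1,\dots,Gx_{t-1}$. Apply the Gram--Schmidt procedure to it. Whenever $x_t$ lies in the span already constructed, use instead the first coordinate vector outside that span. This produces orthonormal vectors $e_1,\dots,e_N$, with $e_t$ a function of $Ge_1,\dots,Ge_{t-1}$.

Let $P_t$ be the projection onto the span of $e_1,\dots,e_t$, let $P=P_N$, and let $H$ be the range of $P$. Every query lies in $H$. Fix independent standard Gaussian vectors $g_1',g_2',\dots$, independent of $G$ and common to all rules. Set
\[
g_t=(I-P_t)Ge_t+2^{-1/2}(e_t\cdot Ge_t)e_t+P_{t-1}g_t',\qquad U=\sum_{t=1}^Ng_t\otimes e_t .
\]
Then $U=UP$, and $Ux_t$ depends only on the first $t$ steps of the rule.

Let $\mathfrak F$ consist of the following functions of $(y_1,y_2,y_3)\in\R^3$, with integer parameters:
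\[
\tau(y_1)^ly_2^iy_3^j\quad(0\le l\le4,\ 0\le i,j\le1),\qquad\tau(y_1)\tau(y_2),\qquad(|y_1|-l)_+^2\quad(1\le l\le n).
\]
Let $(Z_v)_{v\in\R^n}$ be a centered Gaussian process with covariance $v\cdot v'$, and let $\e_Z$ be the expectation over this process alone.

\begin{definition}
For a given rule, $\cG(\eta)$ is the event that $\|U\|_\op\le2$, that $\|(G-U-U^*)P\|_\op\le\eta$, and that for all $F\in\mathfrak F$ and all $v,v',v''$ in the unit ball of $H$,
\begin{equation}\label{LLN}
\Bigl|\frac1n\sum_iF\bigl((Uv)_i,(Uv')_i,(Uv'')_i\bigr)-\e_ZF(Z_v,Z_{v'},Z_{v''})\Bigr|\le\eta .
\end{equation}
\end{definition}

\begin{lemma}\label{rep}
There is $c_0>0$ such that for $n\ge C$, every rule of length $N\le\log^2n$ and every $\eta\in[n^{-1/3},1]$ satisfy $\p(\cG(\eta)^c)\le e^{-c_0\eta^2n}$. On $\cG(\eta)$,
\begin{equation}\label{deloc}
\|dU\|_\op\le C(\|d\|+\eta)^{1/2}\qquad\text{for all }d\in[-1,1]^n .
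\end{equation}
\end{lemma}

\begin{proof}
Condition on $(Ge_s,g_s')_{s<t}$. Then $(I-P_{t-1})G(I-P_{t-1})$ is distributed as the same compression of an independent copy of $G$. This follows by induction from orthogonal invariance and the independence of the first row of $G$ from the remaining block. Consequently $(I-P_{t-1})Ge_t$ is conditionally centered Gaussian with covariance matrix $I-P_t+2e_t\otimes e_t$, and $g_t$ is conditionally standard Gaussian. So $g_1,\dots,g_N$ are independent standard Gaussian vectors, and the variables $e_s\cdot g_t$, $s\le t$, are independent $N(0,1/n)$. In particular, $\p(\|U\|_\op>2)\le e^{-cn}$.

For $s<t$ we have $e_s\cdot Ge_t=g_s\cdot e_t$. Hence
\[
(U+U^*-G)e_t=\sum_{s<t}(e_s\cdot g_t)e_s+(2-\sqrt2)(e_t\cdot g_t)e_t+\sum_{s>t}(e_t\cdot g_s)e_s .
\]
It follows that $\|(G-U-U^*)P\|^2_\op\le2\sum_{s\le t}(e_s\cdot g_t)^2$. The right side is $2/n$ times a $\chi^2$ variable with at most $\log^4n$ degrees of freedom. It exceeds $\eta^2$ with probability at most $e^{-c\eta^2n}$.

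Write $v,v',v''$ in the basis $(e_t)$. For fixed coefficient vectors and fixed $F$, the summands in \eqref{LLN} are independent and uniformly subexponential. By Bernstein's inequality, a deviation of $\eta/2$ has probability at most $2e^{-c\eta^2n}$. When $\|U\|_\op\le2$, both terms in \eqref{LLN} are $Cn^{3/2}$-Lipschitz in the coefficients. A union bound over $\mathfrak F$ and an $n^{-3}$-net costs a factor $e^{C\log^3n}$. This is negligible because $\eta^2n\ge n^{1/3}$, and the probability bound follows.

Finally, for a unit vector $v\in H$ and $1\le l\le n$,
\[
\|dUv\|\le l\|d\|+\|(|Uv|-l)_+\|\le l\|d\|+(3l^{-2}+\eta)^{1/2}.
\]
The choice $l=\lceil(\|d\|+\eta)^{-1/2}\rceil$ gives \eqref{deloc}.
\end{proof}

From now on, $n$, $N$ and $\eta$ are as in Lemma \ref{rep}. Let $\hat m^k$ be the iteration \eqref{iter} with $G$ in place of $W$. For $k\ge2$, let $\hat x^k$ be the argument of $\tanh$ that defines $\hat m^k$. We need a crude quantitative form of the usual state evolution.

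\begin{lemma}\label{SE}
Suppose a rule begins with the queries $\hat m^1,\dots,\hat m^K$, and put $\xi^k=\hat x^k-h-\beta U\hat m^{k-1}$. There is $C_1\ge2$ such that on $\cG(\eta)$, for $1\le j<k\le K+1$,
\[
\|\xi^k\|+|\|\hat m^k\|^2-q|+|\hat m^j\cdot\hat m^k-r_j|\le C_1^k\eta.
\]
In particular, $|\|\hat m^j-\hat m^k\|^2-\cE_j|\le4C_1^k\eta$.
\end{lemma}

\begin{proof}
For $1\le k\le K$,
\[
\xi^{k+1}=\beta U^*\hat m^k-\beta^2(1-\|\hat m^k\|^2)\hat m^{k-1}+O(\eta).
\]
The range of $U^*$ lies in $H$. Testing against unit vectors of $H$, and using \eqref{LLN} and Gaussian integration by parts, we get $U^*\mathbf 1=O(\eta)$ and
\[
U^*\tau(Uv)=\beta(1-\|\tau(Uv)\|^2)v+O(\eta)\qquad(v\in H,\ \|v\|\le1).
\]
Since $\|\hat m^k-\tau(U\hat m^{k-1})\|\le\|\xi^k\|$, this gives $\|\xi^2\|\le C\eta$ and $\|\xi^{k+1}\|\le C(\eta+\|\xi^k\|)$. Also by \eqref{LLN}, for $1\le j\le k\le K$,
\begin{align*}
\hat m^{j+1}\cdot\hat m^{k+1}&=\Psi(\|\hat m^j\|^2,\|\hat m^k\|^2,\hat m^j\cdot\hat m^k)+O(\eta+\|\xi^{j+1}\|+\|\xi^{k+1}\|),\\
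\hat m^1\cdot\hat m^{k+1}&=\sqrt q\,\e_z\tau(\|\hat m^k\|z)+O(\eta+\|\xi^{k+1}\|).
\end{align*}
The lemma follows by induction from $\|\hat m^1\|^2=q$.
\end{proof}

\subsection{The linearized iteration}

For the rest of the paper, $\alpha<1$. Besides $\alpha$, the linearization involves the number
\[
\lambda=\beta^2\e(\phi\tanh)'(X)=-\tfrac12\beta^2\e\phi''(X)=\alpha-2\beta^2\e[\phi(X)\tanh^2X].
\]

\begin{lemma}\label{lambda}
$|\lambda|<\sqrt\alpha$.
\end{lemma}

\begin{proof}
Clearly $\lambda<\alpha<\sqrt\alpha$. Integration by parts gives $-\lambda=\beta q^{-1/2}\e[-z\phi(X)\tanh X]$. The integrand is positive only if $z<0<X$. By the Cauchy--Schwarz inequality,
\[
-\lambda\le\sqrt{\alpha/q}\,\bigl(\e[z^2(\tanh X)_+^2;z<0]\bigr)^{1/2}.
\]
On $\{z<0\}$, the function $z^2$ is decreasing in $z$ and $(\tanh X)_+^2$ is nondecreasing. Since $\e[z^2\mid z<0]=1$, Chebyshev's association inequality bounds the last expectation by $\e[(\tanh X)_+^2;z<0]<q$.
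\end{proof}

Call $m\in H\cap[-1,1]^n$ an \emph{$\eps$-center} if $\|m-\tau(Um)\|\le\eps$ and $|\|m\|^2-q|\le\eps$. Late iterates will serve as centers, because in the setting of Lemma \ref{SE},
\begin{equation}\label{center}
\|\hat m^k-\tau(U\hat m^k)\|\le\|\xi^k\|+2\beta\|\hat m^k-\hat m^{k-1}\|\qquad(2\le k\le K).
\end{equation}
To a center $m$ we associate
\[
d=1-m^2,\qquad V=\beta\,dU,\qquad M=V^*+2\beta^2\,m\otimes(dm).
\]

\begin{proposition}\label{lin}
Suppose that $\cG(\eta)$ holds and that $m$ is an $\eps$-center, where $\eta\le\eps\le q/2$.
\begin{enumerate}
\item[(i)] With $\kappa=\beta^4\e(\phi^2)''(X)$, the following hold up to errors $O(\sqrt\eps)$:
\[
V^*m=\lambda m,\quad Mm=\alpha m,\quad V^*V=\alpha P+\kappa\,m\otimes m,\quad\beta U^*V=bP-2\beta^2\lambda\,m\otimes m .
\]
\item[(ii)] For all $j\ge0$, $\ \|V^j\|_\op+\|M^j\|_\op\le C(\sqrt\alpha+C\sqrt\eps)^j$.
\item[(iii)] Let $\eps'\in[\eps,1]$, and let $d'\in[0,1]^n$ satisfy $\|d'-d\|\le\eps'$. Suppose $v^-,v\in H$ and $u,u^+\in\R^n$ satisfy
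\[
v=d'u,\qquad\|u^+-\beta Gv+bv^--2\beta^2(m\cdot v)m\|\le\eps'(\|v\|+\|v^-\|).
\]
Then $\zeta=u-\beta Uv^-$ and $\zeta^+=u^+-\beta Uv$ satisfy
\[
\|v-Vv^-\|\le\|\zeta\|+C\sqrt{\eps'}\|v^-\|,\qquad\|\zeta^+-M\zeta\|\le C\sqrt{\eps'}(\|\zeta\|+\|v^-\|).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{deloc}, replacing $d$ by $1-\tau(Um)^2$ changes $V$ by $O(\sqrt\eps)$. Replacing $m$ by $\tau(Um)$ in the vectors $dm=m-m^3$ and $dm^2$ changes them by $O(\eps)$. For unit vectors $v,v'\in H$, \eqref{LLN} then reduces all the required inner products to Gaussian expectations. With $X'=h+\beta Z_m$, integration by parts gives
\begin{align*}
\e_Z[f(X')Z_v]&=\beta\,\e_Zf'(X')\,(m\cdot v),\\
\e_Z[f(X')Z_vZ_{v'}]&=\e_Zf(X')\,(v\cdot v')+\beta^2\e_Zf''(X')\,(m\cdot v)(m\cdot v').
\end{align*}
On the right, $X'$ can be replaced by $X$ at a cost $O(\eps)$. The first identity with $f=\phi\tanh$ gives $V^*m$. The second, with $f=\phi^2$ and with $f=\phi$, gives $V^*V$ and $\beta U^*V$. Finally, $2\beta^2(dm)\cdot m=\alpha-\lambda+O(\eps)$, which gives $Mm$.

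(ii) Let $\bar m=m/\|m\|$ and let $\Pi$ be the projection onto $m^\perp$. Let $(Y,\lambda')$ be either $(V,\lambda)$ or $(M^*,\alpha)$. In both cases $Y\Pi=V\Pi$. By (i) and Lemma \ref{lambda},
\[
\|Y\Pi\|_\op\le\sqrt\alpha+C\sqrt\eps,\qquad Y^*\bar m=\lambda'\bar m+O(\sqrt\eps),\qquad|\lambda'|<\sqrt\alpha .
\]
Since $\|Y\|_\op\le C$, there is a constant $K\ge1$ with $\|Y\|_\op+K|\lambda'|\le K\sqrt\alpha$. The norm $|v|_*=\|\Pi v\|+K|\bar m\cdot v|$ lies between $\|v\|$ and $(K+1)\|v\|$. It satisfies
\[
|Yv|_*\le\|Y\Pi v\|+(\|Y\|_\op+K|\lambda'|)|\bar m\cdot v|+C\sqrt\eps\|v\|\le(\sqrt\alpha+C\sqrt\eps)|v|_* .
\]
Iterating proves (ii).

(iii) By \eqref{deloc},
\[
v=d'\zeta+\beta d'Uv^-=d'\zeta+Vv^-+O(\sqrt{\eps'}\|v^-\|),
\]
which gives the first bound. Since $v\in H$, we have $Gv=Uv+U^*v+O(\eta\|v\|)$. Substituting, we find that up to $O(\sqrt{\eps'}(\|\zeta\|+\|v^-\|))$,
\[
\zeta^+=\bigl[\beta U^*d'\zeta+2\beta^2((d'm)\cdot\zeta)m\bigr]+\bigl[\beta U^*Vv^--bv^-+2\beta^2(m\cdot Vv^-)m\bigr].
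\]
The first bracket is $M\zeta+O(\sqrt{\eps'}\|\zeta\|)$ by \eqref{deloc}. By (i), the terms in the second bracket cancel up to $O(\sqrt\eps\|v^-\|)$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec6}

We may assume that $n$ is large, taking $\Omega_n$ empty otherwise. Give pairs the norm $\|(p,p')\|^2=\|p\|^2+\|p'\|^2$. For $B\in\{W,G\}$, define a map of $[-1,1]^{2n}$ to itself by
\[
\cT_B(p,p')=\bigl(\tanh(h+\beta Bp-\beta^2(1-\|p\|^2)p'),\;p\bigr).
\]
It is $C$-Lipschitz when $\|B\|_\op\le4$. The maps $\cT_W$ and $\cT_G$ differ by at most $\beta\|\Lambda\|$ at every point.

Consider two trajectories $(p^j,p^{j-1})$ and $(\tilde p^j,\tilde p^{j-1})$ of $\cT_B$. Let $v^j=p^j-\tilde p^j$, and let $u^j$ be the difference of the corresponding arguments of $\tanh$. Then, exactly,
\begin{equation}\label{diff}
\begin{split}
u^{j+1}&=\beta Bv^j-\beta^2(1-\|p^j\|^2)v^{j-1}+\beta^2\bigl((p^j+\tilde p^j)\cdot v^j\bigr)\tilde p^{j-1},\\
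v^{j+1}&=\tilde d^{j+1}u^{j+1}.
\end{split}
\end{equation}
Here, by the mean value theorem, $\tilde d^j_i=1-t^2$ for some $t$ between $p_i^j$ and $\tilde p^j_i$. So $\tilde d^j\in[0,1]^n$, and for every $m\in[-1,1]^n$,
\begin{equation}\label{slope}
\|\tilde d^j-(1-m^2)\|\le2\|p^j-m\|+2\|\tilde p^j-m\| .
\end{equation}

Steps I--III use constants $L,\eps,\omega,\delta_0,\delta_1,k_0,\eta_0$. They are chosen in this order, and none depends on $n$. The integers $L,k_0$ are large and the others are small, with $\eps\le q/2$ and $\eta_0\le\delta_1\le\delta_0\le\eps$. We write $C_L$ for constants depending only on $\beta,h,L$.

\subsection{Step I: Contraction on the query space}

Given $m$ and a list $\mathbf d=(d^2,\dots,d^{L+1})$ of vectors, let $J_{\mathbf d}$ be the linear map $(v^1,v^0)\mapsto(v^{L+1},v^L)$ defined by
\begin{equation}\label{model}
u^{j+1}=\beta Gv^j-bv^{j-1}+2\beta^2(m\cdot v^j)m,\qquad v^{j+1}=d^{j+1}u^{j+1}\qquad(1\le j\le L).
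\end{equation}

\begin{lemma}\label{onH}
Suppose that $\cG(\eps)$ holds, that $m$ is an $\eps$-center, and that $d^j\in[0,1]^n$ and $\|d^j-d\|\le\eps$ for all $j$. If $v^0,\dots,v^{L+1}\in H$, then
\[
\|J_{\mathbf d}(v^1,v^0)\|\le(C_2L\alpha^{L/2}+C_L\sqrt\eps)\|(v^1,v^0)\|,
\]
where $C_2$ depends only on $\beta$ and $h$.
\end{lemma}

\begin{proof}
Normalize $\|(v^1,v^0)\|=1$ and put $\zeta^j=u^j-\beta Uv^{j-1}$. All these vectors have norm at most $C_L$, and $\|\zeta^2\|\le C$. Proposition \ref{lin}(iii) gives $\zeta^j=M^{j-2}\zeta^2+O(C_L\sqrt\eps)$ and
\[
\|v^j\|\le\|V^{j-1}\|_\op+\sum_{i=2}^j\|V^{j-i}\|_\op\bigl(\|\zeta^i\|+C_L\sqrt\eps\bigr).
\]
By Proposition \ref{lin}(ii), this is at most $Cj\alpha^{j/2}+C_L\sqrt\eps$.
\end{proof}

\subsection{Step II: From the query space to the operator norm}

Let $m=\hat m^{k_0}$, $d=1-m^2$ and $\mathbf m=(m,m)$. Let $\Omega_n'$ be the event that $\|G\|_\op\le3$, that $\max_i|\Lambda_i|\le\eta_0$, and that $\cG(\eta_0)$ holds for the rule $\hat m^1,\dots,\hat m^{k_0}$. Its complement has probability at most $Ce^{-n/C}$.

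Given $\delta_1$, take $k_0$ large and then $\eta_0$ small. By Lemmas \ref{scalar} and \ref{SE}, \eqref{center}, and the Lipschitz property of $\cT_B$, we can arrange that on $\Omega_n'$ the vector $m$ is a $\delta_1$-center and the four points
\begin{equation}\label{four}
(\hat m^{k_0},\hat m^{k_0-1}),\qquad(m^{[k_0]},m^{[k_0-1]}),\qquad\cT_G\mathbf m,\qquad\cT_W\mathbf m
\end{equation}
lie within $\delta_1$ of $\mathbf m$. Since $Um$ depends only on the first $k_0$ steps, $m$ remains a $\delta_1$-center for every rule that extends this one.

Let $\mathcal W$ be the set of vectors in $(\eps\mathbb Z\cap[-1,1])^n$ with at most $\omega n$ nonzero entries. Choose $\omega\le\eps^2$, so that $\|w\|\le\eps$ on $\mathcal W$, and so small that
\[
|\mathcal W|^L\le\Bigl(\frac{2e}{\eps\omega}\Bigr)^{\omega nL}\le e^{c_0\eps^2n/2}.
\]
Put $s=\lceil\log n\rceil$. To each $(w^2,\dots,w^{L+1})\in\mathcal W^L$ and each of the $2n$ normalized coordinate vectors $\mathbf e$ of $\R^{2n}$, we attach the following rule. In it, $J=J_{\mathbf d}$ with $d^j=d+w^j$.
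\begin{enumerate}
\item Query $\hat m^1,\dots,\hat m^{k_0}$. This determines $m$ and $d$.
\item Compute $\mathbf v=(J^*J)^s\mathbf e$. Each application of $J$ or $J^*$ takes $L$ queries.
\item Query the vectors $v^0,\dots,v^{L+1}$ of \eqref{model}, started from $(v^1,v^0)=\mathbf v$.
\end{enumerate}
The length of this rule is $k_0+2sL+L+2\le\log^2n$. Let $\Omega_n$ be the event that $\Omega_n'$ holds and that $\cG(\eps)$ holds for all of these rules. By Lemma \ref{rep},
\[
\p(\Omega_n^c)\le Ce^{-n/C}+2ne^{-c_0\eps^2n/2}.
\]

We claim that on $\Omega_n$,
\begin{equation}\label{opnorm}
\|J_{\mathbf d}\|_\op\le2C_2L\alpha^{L/2}+C_L\sqrt\eps\quad\text{whenever all }d^j\in(d+\mathcal W)\cap[0,1]^n .
\end{equation}
Assume $J\neq0$. Some $\mathbf e$ has squared inner product at least $1/(2n)$ with a top unit eigenvector of $J^*J$. Let $t_j$ be the inner product of $\mathbf e$ with $(J^*J)^j\mathbf e$. This sequence is log-convex, with $t_0=1$ and $t_j\ge\|J\|_\op^{2j}/(2n)$. Hence
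\[
\frac{\|J\mathbf v\|^2}{\|\mathbf v\|^2}=\frac{t_{2s+1}}{t_{2s}}\ge t_{2s+1}^{1/(2s+1)}\ge(2n)^{-1/(2s+1)}\|J\|_\op^2\ge\frac14\|J\|_\op^2 .
\]
Lemma \ref{onH}, applied to the rule with this $\mathbf e$, gives \eqref{opnorm}.

\subsection{Step III: The nonlinear iteration}

Work on $\Omega_n$, and let $\mathcal B$ be the closed ball of radius $\delta_0$ about $\mathbf m$ in $[-1,1]^{2n}$. By \eqref{four}, a trajectory of $\cT_B$ that starts in $\mathcal B$ stays within $C_L\delta_0$ of $\mathbf m$ for $L$ steps. For two such trajectories, \eqref{slope} gives $\|\tilde d^j-d\|\le C_L\delta_0$.

Round each entry of $\tilde d^j-d$ toward zero to a multiple of $\eps$, and call the result $w^j$. It has at most $(C_L\delta_0/\eps)^2n$ nonzero entries, so $w^j\in\mathcal W$ if $\delta_0$ is small. The vector $d^j=d+w^j$ lies in $[0,1]^n$ and is within $\eps$ of $\tilde d^j$ in every coordinate. For small $\delta_0$, each step of \eqref{diff} therefore differs from the corresponding step of \eqref{model} by at most $C\eps$ in operator norm. By \eqref{opnorm}, the Lipschitz constant of $\cT_B^L$ on $\mathcal B$ is at most $2C_2L\alpha^{L/2}+C_L\sqrt\eps$. Choose $L$ and then $\eps$ so that
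\[
2C_2L\alpha^{L/2}+C_L\sqrt\eps\le\rho^L\le\tfrac12 .
\]

By \eqref{four}, $\|\cT_B^L\mathbf m-\mathbf m\|\le C_L\delta_1$. For small $\delta_1$, the map $\cT_B^L$ is thus a contraction of $\mathcal B$ into itself. Its unique fixed point, and the image of that point under $\cT_B$, are within $C_L\delta_1\le\delta_0/4$ of $\mathbf m$. The image is also fixed by $\cT_B^L$, so the two points coincide. A fixed point of $\cT_B$ has equal components. We denote it by $(m^*,m^*)$ for $B=W$ and by $(\hat m^*,\hat m^*)$ for $B=G$. In particular, $m^*$ solves \eqref{TAP}.

From here on, constants may depend on all the choices just made. Both iterations lie in $\mathcal B$ at time $k_0$, so
\begin{equation}\label{geo}
\|m^{[k]}-m^*\|+\|\hat m^k-\hat m^*\|\le C\rho^k\qquad(k\ge0).
\end{equation}
This proves (i). Let $\delta=\delta_0/2$. If $p\in[-1,1]^n$ and $\|p-m^*\|\le\delta$, then $\mathbf p=(p,p)\in\mathcal B$, and
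\[
\|\mathbf p-(m^*,m^*)\|\le2\|\mathbf p-\cT_W^L\mathbf p\|\le C\|\mathbf p-\cT_W\mathbf p\|.
\]
This proves (ii).

Finally, $\cT_W^L$ and $\cT_G^L$ are $\frac12$-contractions of $\mathcal B$ that differ by at most $C\|\Lambda\|$. The two iterations also differ by at most $C\|\Lambda\|$ up to time $k_0$. Therefore
\begin{equation}\label{diag}
\sup_k\|m^{[k]}-\hat m^k\|+\|m^*-\hat m^*\|\le C\|\Lambda\| .
\end{equation}

\subsection{Step IV: The sharp rate}

It remains to prove (iii). Decreasing $\rho$ only strengthens the theorem, so we may take $\rho$ as close to $\sqrt\alpha$ as we wish. We first require $\rho<\alpha^{1/3}$. By Lemma \ref{lambda}, we can fix $\gamma<1$ larger than both $\rho^{3/2}/\sqrt\alpha$ and $|\lambda|/\sqrt\alpha$.

Let $T=\lceil2\log n/\log(1/\alpha)\rceil$ and $\eta=n^{-1/3}$. Consider the rule $\hat m^1,\dots,\hat m^{2T}$ and work on $\Omega_n\cap\cG(\eta)$. In this step, $m,\eps,d,U,V,M$ refer to this rule and to a new center. All $o(\cdot)$ terms are bounded by deterministic sequences, uniformly in $k\le T$.

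Enlarge $C_1$ so that $C_1\ge1/\alpha$, and put $k_1=\lfloor\log n/(6\log C_1)\rfloor\le T$. Then $C_1^{k_1}\eta\le n^{-1/6}$. Also $\rho^{k_1}\le\alpha^{k_1/3}\le Cn^{-\theta}$ for some $\theta\in(0,1/6]$ that does not depend on $\rho$. Lemma \ref{SE} bounds $\xi^k$ for $k\le k_1$. For larger $k$ we have $\|\xi^k-\xi^{k_1}\|\le C\rho^{k_1}$ by \eqref{geo}, because $\xi^k$ is a fixed $C$-Lipschitz function of $(\hat m^{k-1},\hat m^{k-2})$. Thus
\begin{equation}\label{xi}
\|\xi^k\|\le Cn^{-\theta}\qquad(2\le k\le2T+1).
\end{equation}
By \eqref{center} and \eqref{geo}, $m:=\hat m^{k_1}$ is an $\eps$-center with $\eps=Cn^{-\theta}$. Our last requirement on $\rho$ is that $(\rho/\sqrt\alpha)^T\le Cn^{\theta/4}$.

Compare the trajectory with its own shift by $T$ steps:
\[
v^k=\hat m^k-\hat m^{k+T},\qquad u^k=\hat x^k-\hat x^{k+T},\qquad\zeta^k=u^k-\beta Uv^{k-1}=\xi^k-\xi^{k+T}.
\]
We have $v^k\in H$ for $1\le k\le T$, and $\|v^k\|+\|\zeta^k\|\le C\rho^k$ by \eqref{geo}. In view of \eqref{diff} and \eqref{slope}, Proposition \ref{lin}(iii) applies at time $k$ with $\eps'=C(\rho^k+n^{-\theta})$. For $2\le k\le T$, it gives
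\begin{align}
\|\zeta^{k+1}-M\zeta^k\|&\le C\alpha^{k/2}(\gamma^k+n^{-\theta/4}),\label{zrec}\\
\|v^k-Vv^{k-1}\|&\le\|\zeta^k\|+C\alpha^{k/2}(\gamma^k+n^{-\theta/4}).\label{vrec}
\end{align}
For the boundedly many $k$ with $\eps'>1$, these bounds hold after enlarging $C$.

Since $T\sqrt\eps\to0$, Proposition \ref{lin}(ii) gives $\|M^j\|_\op\le C\alpha^{j/2}$ for $j\le T$. Let $k_2=\lceil\sqrt{\log n}\rceil$. Using \eqref{xi} up to time $k_2$ and iterating \eqref{zrec} afterwards, we obtain
\[
\alpha^{-k/2}\|\zeta^k\|\le C\bigl(\alpha^{-k_2/2}n^{-\theta}+\gamma^{k_2}+Tn^{-\theta/4}\bigr)=o(1/T).
\]
Hence \eqref{vrec} becomes $\alpha^{-k/2}\|v^k-Vv^{k-1}\|\le C\gamma^k+o(1/T)$.

For $v\in H$, Proposition \ref{lin}(i) gives
\[
|m\cdot Vv-\lambda\,m\cdot v|\le C\sqrt\eps\|v\|,\qquad\bigl|\|Vv\|-\sqrt\alpha\|v\|\bigr|\le C|m\cdot v|+C\sqrt\eps\|v\|.
\]
The second bound comes from dividing $|\|Vv\|^2-\alpha\|v\|^2|$ by $\sqrt\alpha\|v\|$. Put $a_k=\alpha^{-k/2}\|v^k\|$ and $\ell_k=\alpha^{-k/2}|m\cdot v^k|$. Since $\sqrt\eps\,a_k\le Cn^{-\theta/4}$, we arrive at
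\[
\ell_k\le\frac{|\lambda|}{\sqrt\alpha}\ell_{k-1}+C\gamma^k+o(1/T),\qquad|a_k-a_{k-1}|\le C\ell_{k-1}+C\gamma^k+o(1/T).
\]
The first inequality gives $\ell_k\le C\gamma^k+o(1/T)$. Summing the second then gives
\begin{equation}\label{cauchy}
|a_k-a_l|\le C\gamma^l+o(1)\qquad(1\le l\le k\le T).
\end{equation}

For fixed $l$, \eqref{geo} and Lemma \ref{SE} show that $\|v^l\|=\|\hat m^l-\hat m^{k_1}\|+o(1)=\sqrt{\cE_l}+o(1)$. By Lemma \ref{scalar}, $\alpha^{-l/2}\sqrt{\cE_l}$ has a positive limit. Letting $n\to\infty$ and then $l\to\infty$ in \eqref{cauchy}, we obtain deterministic $\eps_n\to0$ such that
\[
\bigl|\|v^k\|-\sqrt{\cE_k}\bigr|\le\eps_n\sqrt{\cE_k}\qquad(1\le k\le T).
\]

By \eqref{geo}, replacing $v^k$ by $\hat m^k-\hat m^*$ costs at most $C\rho^T\le Cn^{-2/3}$. For $k>T$, both $\|\hat m^k-\hat m^*\|$ and $\sqrt{\cE_k}$ are at most $Cn^{-2/3}$. Together with \eqref{diag}, this proves (iii) on all of $\Omega_n$, with
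\[
\Xi_n=C\bigl(n^{-2/3}+\|\Lambda\|+\mathbf 1_{\cG(\eta)^c}\bigr).
\]
Since $\e\|\Lambda\|^2=2/n$ and $\p(\cG(\eta)^c)\le e^{-c_0n^{1/3}}$, we have $\e\Xi_n^2\le C/n$. \qed

\end{document}
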